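\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathfrak P}\newcommand{\LL}{\mathfrak L}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\mathrm d}\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[Optimal control of multiple correlation sequences]{The optimal factor for the vanishing of multiple correlation sequences on nilsystems}
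\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Kuca conjectured that an $\ell$-fold correlation sequence on an ergodic nilsystem tends to zero if one of its functions is orthogonal to the Host--Kra factor $Z_\ell$. Shalom found a $3$-step counterexample with $\ell=2$. We determine the factor that should replace $Z_\ell$. For connected nilpotent groups on $d\geq2$ generators and $\ell\geq2$ it is $Z_\sigma$ with $\sigma=(\ell-1)(\lfloor d/2\rfloor+1)$, and this is optimal for every $d$, every $\ell$ and every pattern. In particular, no single Host--Kra seminorm controls even the three-term correlations on all nilsystems. We also answer two questions of Shalom on typical and on algebraic translations.
\end{abstract}

\subjclass[2020]{Primary 37A15, 11B30; Secondary 11J87, 14N07.}
\keywords{multiple correlation sequences, nilsystems, Host--Kra factors, secant varieties}
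\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Multiple correlation sequences have been studied since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}. By the work of Host and Kra \cite{HK} and of Ziegler \cite{Zi}, their averages are governed by nilsystems. This paper concerns their behaviour on nilsystems when no average is taken.

\begin{definition}[Nilsystem]
Let $G$ be a connected, simply connected nilpotent Lie group with lower central series $(G_k)$, let $\Gamma\leq G$ be a lattice, and let $\mu$ be the Haar probability measure on $G/\Gamma$. Translation by $\alpha\in G$ defines a \emph{nilsystem on $d=\dim G/G_2$ generators}. The \emph{coordinates} $\alpha_1,\dots,\alpha_d$ of $\alpha$ are those of $\alpha G_2$ in a basis of the lattice $\Gamma G_2/G_2$.
\end{definition}

Disconnected groups are discussed in Remark~\ref{rem:disc}. The system is ergodic if and only if $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\Q$ \cite{AGH}. In that case its Host--Kra factors are $Z_s=G/G_{s+1}\Gamma$, and $\|f\|_{U^{s+1}}=0$ if and only if $f$ is orthogonal to $L^2(Z_s)$ \cite{HKbook}.

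\begin{definition}[Control]
A \emph{pattern of length $\ell$} is a list of distinct integers $k_0=0,k_1,\dots,k_\ell$. We say that $Z_s$ \emph{controls} the pattern if
\[
a(n)=\int_{G/\Gamma}\prod_{i=0}^\ell f_i(\alpha^{k_in}x)\,d\mu(x)
\]
tends to $0$ as $n\to\infty$ whenever $f_0,\dots,f_\ell\in L^\infty(\mu)$ and $\|f_i\|_{U^{s+1}}=0$ for some $i$.
\end{definition}

If convergence is replaced by convergence in density, then $Z_\ell$ is sufficient, by Bergelson, Host and Kra \cite{BHK}. This suggested the following.

\begin{conjecture}[Frantzikinakis--Kuca {\cite[Conjecture 4]{FK}}]\label{conj}
On every ergodic nilsystem, $Z_\ell$ controls every pattern of length $\ell$.
\end{conjecture}

The case $\ell=1$ is true \cite{ARS,FK}; earlier cases are in \cite{St,HKM}. Shalom \cite{Sh1} disproved the conjecture for the pattern $(0,1,2)$, with a $3$-step nilsystem on four generators and a computer-assisted calculation. In \cite{Sh2} he showed that correlation sequences on nilsystems decompose into an $\ell$-step nilsequence and a generalized nilsequence whose symbol vanishes almost everywhere. These results do not say which factor, if any, controls a given pattern. We answer this question.

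\begin{theorem}[Main Result]\label{thm:main}
Let $\ell\geq2$ and $d\geq2$, and put
\[
\sigma=(\ell-1)\bigl(\lfloor d/2\rfloor+1\bigr).
\]
\begin{enumerate}
\item[(i)] On every ergodic nilsystem on $d$ generators, $Z_\sigma$ controls every pattern of length $\ell$.
\item[(ii)] There is an ergodic $\sigma$-step nilsystem on $d$ generators on which $Z_{\sigma-1}$ controls no pattern of length $\ell$.
\end{enumerate}
\end{theorem}

Thus, for $\ell,d\geq2$, Conjecture~\ref{conj} holds for all nilsystems on $d$ generators exactly when $\ell=2$ and $d\leq3$. The example of \cite{Sh1} corresponds to the case $(\ell,d)=(2,4)$ of (ii), and (i) shows that its four generators are necessary. If the number of generators is unrestricted, the conjecture fails as strongly as it can.

\begin{theorem}\label{thm:one}
For every $s\geq3$ there are an ergodic $s$-step nilsystem and a sequence $n_j\to\infty$ with the following property. For every pattern of length $\ell\geq2$ there are functions $f_0,\dots,f_\ell$ of modulus one such that $\|f_i\|_{U^s}=0$ for all $i$ and $a(n_j)\to1$.
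\end{theorem}

Shalom \cite[\S1]{Sh1} asked whether the conjecture holds on $3$-step nilmanifolds for almost every translation, and whether it holds there for translations with algebraic coordinates. Only $\ell=2$ is at issue, so the next theorem answers both questions affirmatively.

\begin{theorem}\label{thm:special}
Consider an ergodic nilsystem of any step.
\begin{enumerate}
\item[(i)] If $(\alpha_1,\dots,\alpha_d)$ is a zero of no non-zero homogeneous rational polynomial, which is the case for almost every $\alpha$, then $Z_{2\ell-2}$ controls every pattern of length $\ell\geq2$.
\item[(ii)] If $\alpha_1,\dots,\alpha_d$ are algebraic, then $Z_2$ controls every pattern of length $2$.
\end{enumerate}
In contrast, for every $\ell\geq3$ Conjecture~\ref{conj} fails for a nilsystem on two generators with algebraic coordinates.
\end{theorem}

\subsection*{Overview of the proof}
In the examples, suitable powers of $\alpha$ are close to lattice elements that act on $G/\Gamma$ by polynomial maps of low degree (Section~\ref{sec:ex}). For the upper bound, we write $\alpha^n$ as a bounded element times a lattice element, and reduce control to a statement in the graded Lie algebra of $G$ (Section~\ref{sec:graded}). A failure of that statement produces a closed polynomial two-form on $G/G_2$ that vanishes to high order on the Zariski closure $Y$ of the lattice points involved (Section~\ref{sec:form}). The secant varieties of $Y$ grow by at least two dimensions at each step, which accounts for $d/2$. The borderline cases are excluded by theorems of Schmidt, Siegel and Severi (Section~\ref{sec:secant}).

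Several ideas come from \cite{Sh1}: the importance of the vanishing of $\ad_\alpha^2$, the use of very well approximable translations and of a Pell equation, and the suggestion that the subspace theorem should settle the algebraic case. The Green--Tao theorem is applied to these correlations in \cite{Sh2} as well. The relation $p(z)^2=0$ behind Section~\ref{sec:matrix} is familiar from the work of Feigin and Stoyanovsky \cite{FS}.

\begin{remark}
For $\ell\geq3$ we do not know whether $2\ell-2$ can be lowered to $\ell$ for almost every $\alpha$.
\end{remark}

\section{Constructing the nilsystems}\label{sec:ex}
We write $\g$ and $\g_k$ for the Lie algebras of $G$ and $G_k$. The lattice gives $\g$ a rational structure. Every rational element has a positive integer multiple in $\log\Gamma$, and rational subalgebras correspond to the connected subgroups $L$ for which $L\Gamma$ is closed. Given a pattern, let $\lambda_n$ be the image of $\mu$ under $x\mapsto(\alpha^{k_in}x)_{0\leq i\leq\ell}$.

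\begin{lemma}\label{lem:inv}
$Z_s$ controls the pattern if and only if every weak-$*$ limit point of $(\lambda_n)$ is invariant under $G_{s+1}^{\ell+1}$.
\end{lemma}
\begin{proof}
The conditional expectation $\mathbb E_s$ onto $Z_s$ averages over the compact orbits of $G_{s+1}$, and it preserves continuity. All marginals of $\lambda_n$ equal $\mu$. Hence, by approximation in $L^1$, control means that $\int\bigotimes f_i\,d\lambda=\int\bigotimes\mathbb E_sf_i\,d\lambda$ for all continuous $f_i$ and all limit points $\lambda$. This says that $\lambda$ is an average of Haar measures of orbits of $G_{s+1}^{\ell+1}$, which is equivalent to invariance.
\end{proof}

Taking the product with a suitable circle rotation adds one generator and preserves ergodicity. By Lemma~\ref{lem:inv} it does not affect control by $Z_s$ for $s\geq1$. So it suffices to prove Theorem~\ref{thm:main}(ii) for even $d$, and Theorem~\ref{thm:main}(i) for odd $d$.

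For each pattern we fix non-zero integers $c_i$ proportional to $\prod_{i'\neq i}(k_i-k_{i'})^{-1}$. By Lagrange interpolation,
\begin{equation}\label{eq:ci}
\sum_{i=0}^\ell c_ik_i^j=0\qquad(0\leq j<\ell).
\end{equation}

\subsection{At least four generators}\label{sec:matrix}
Let $d=2r$ with $r\geq2$, so that $\sigma=(\ell-1)(r+1)$. Consider the real exterior algebra on generators $u_{b,i}$ ($0\leq i\leq r$) and $w_{b,i}$ ($0\leq i<r$), where $1\leq b<\ell$. For $z\in\R$ put
\[
u_b(z)=\sum_iz^iu_{b,i},\quad w_b(z)=\sum_iz^iw_{b,i},\quad p_b(z)=u_b(z)w_b(z),\quad q_b(z)=\beta_b(z)u_b(z),
\]
where $\beta_1(z)=z$ and $\beta_b(z)=1$ for $b\geq2$. The elements $p_b(z)$ are central. Let $E(z)$ be the $\ell\times\ell$ matrix with $(i,i)$ entry $\sum_{b\geq i}p_b(z)$, with $(i,i+1)$ entry $q_i(z)$, and with all other entries zero. Since $r+1\leq2r-1$, we can write $E(z)=\sum_{i=0}^{d-1}z^iE_i$. Let $\g$ be the Lie algebra generated by the $E_i$, with the rational structure that they generate. The diagonals of the $E_i$ are linearly independent and brackets have zero diagonal, so $\dim\g/\g_2=d$.

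\begin{lemma}\label{lem:matrix}
The algebra $\g$ is nilpotent of step exactly $\sigma$. For $X\in\g$ and $k>i'-i\geq0$, the $(i,i')$ entry of $\ad_{E(z)}^kX$ is zero.
\end{lemma}
\begin{proof}
The $(i,i')$ entry of a bracket depends only on the blocks with rows and columns $i,\dots,i'$. It does not change if we subtract central scalars from these blocks. We may therefore assume that the block of $E(z)$ involves only the $p_b(z)$ and $q_b(z)$ with $i\leq b<i'$. Each of them is divisible by $u_b(z)$, whose square is zero. This proves the second claim.

The $(i,i')$ entry of a bracket of $k\geq2$ matrices $E(z_1),\dots,E(z_k)$ is a sum of products of $k$ factors. For each $b$, a non-zero product contains one factor $q_b$ and at most $r$ factors $p_b$. So $k\leq(i'-i)(r+1)$, and $\g_{\sigma+1}=0$.

Let $z_0<\dots<z_r$. Write $\Delta$ for the Vandermonde determinant, $\Delta_i=\Delta(z_i,z_2,\dots,z_r)>0$ for $i=0,1$, and $\vol_b$ for the product of all generators with first index $b$. The $(b,b+1)$ entry of $\ad_{E(z_r)}\cdots\ad_{E(z_1)}E(z_0)$ is
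\begin{multline*}
p_b(z_r)\cdots p_b(z_2)\bigl(p_b(z_1)q_b(z_0)-p_b(z_0)q_b(z_1)\bigr)\\
=\pm\Delta(z_0,\dots,z_r)\bigl(\beta_b(z_0)\Delta_1+\beta_b(z_1)\Delta_0\bigr)\vol_b,
\end{multline*}
with a sign independent of $b$. So the superdiagonal is a non-zero multiple of $(\rho\,\vol_1,\vol_2,\dots,\vol_{\ell-1})$ for some $\rho\in(z_0,z_1)$. Using two values of $\rho$, we find strictly upper triangular $X,X'\in\g_{r+1}$ with superdiagonals $(\vol_1,0,\dots,0)$ and $(0,\vol_2,\dots,\vol_{\ell-1})$. The element $\ad_{X'}^{\ell-2}X\in\g_\sigma$ has $(1,\ell)$ entry $\pm\vol_1\cdots\vol_{\ell-1}\neq0$.
\end{proof}

Let $G=\exp\g$, and let $\Gamma$ be a lattice that defines this rational structure.

\begin{lemma}\label{lem:baire}
There are an ergodic translation $\alpha$, integers $n_j\to\infty$, and elements $\gamma_j\in\Gamma$ of the form $\exp(\tau_jE(z_j))$, such that $\alpha^{kn_j}\gamma_j^{-k}\to1$ for every $k\in\Z$.
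\end{lemma}
\begin{proof}
Let $\alpha=\exp(\tau E(z))$. Let $\mathcal U_j$ be the set of $(\tau,z)\in\R^2$ for which there are $n\geq j$ and $\gamma\in\Gamma$ of the stated form such that $\alpha^{kn}\gamma^{-k}$ is at distance less than $1/j$ from $1$ for all $|k|\leq j$. This set is open. It contains $\Q^2$, since there we can take $\gamma=\alpha^n$. The numbers $1,\tau,\tau z,\dots,\tau z^{d-1}$ are independent over $\Q$ outside a meagre set. Now apply Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) for $d\geq4$]
The polynomials $P\in\g[t]$ whose $(i,i')$ entry has degree at most $i'-i$, for all $i\leq i'$, form a Lie algebra. The tuples $(P(k_0),\dots,P(k_\ell))$ therefore form a rational subalgebra $\mathfrak l\subseteq\g^{\ell+1}$. Put $L=\exp\mathfrak l$. Since $\deg P<\ell$, the group $L$ does not contain $G_\sigma^{\ell+1}$.

By Lemma~\ref{lem:matrix}, $(\gamma_j^{k_i}g\gamma_j^{-k_i})_i\in L$ for all $g\in G$. So $(\gamma_j^{k_i}x)_i$ lies in the closed set $L\Gamma^{\ell+1}/\Gamma^{\ell+1}$ for all $x$. By Lemma~\ref{lem:baire}, this set supports every limit point of $(\lambda_{n_j})$. If such a limit were invariant under the connected central group $G_\sigma^{\ell+1}$, this group would lie in $L\Gamma^{\ell+1}$, and hence in $L$. So $Z_{\sigma-1}$ does not control the pattern, by Lemma~\ref{lem:inv}.
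\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Use the construction above with $2\times2$ matrices and $r=s-1$. Then $G$ has step $s$, the group $G_2$ is abelian, and $B=\log\gamma_j$ satisfies $\ad_B^2=0$. Choose a character $\chi$ of $G_2$ that is trivial on $\Gamma\cap G_2$ and non-trivial on $G_s$. Define $f(g_0h\Gamma)=\chi(h)$, where $h\in G_2$ and $g_0$ runs over a Borel set of representatives for $G/G_2\Gamma$. Put $f_i=f^{c_i}$. The connected central group $G_s$ acts on $f_i$ by a non-trivial character, so $\|f_i\|_{U^s}=0$.

Let $g=\exp(-X)$ and $B'=\Ad_{g^{-1}}B$. The operators $\ad$ commute on $\g_2$, so $[B,\ad_X^iB]=\ad_X^{i-1}[B,[X,B]]=0$ for $i\geq1$. Thus $B'$ commutes with $B$, and
\[
\gamma_j^kg\Gamma=g\exp(kB')\exp(-kB)\Gamma=g\exp\bigl(k(B'-B)\bigr)\Gamma.
\]
Hence $f(\gamma_j^kg\Gamma)=f(g\Gamma)\chi(\exp(B'-B))^k$, and \eqref{eq:ci} gives $\prod_if_i(\gamma_j^{k_i}x)=1$ for every $x$. Lemma~\ref{lem:baire} and the continuity of translation in $L^1$ now give $a(n_j)\to1$.
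\end{proof}

\subsection{Two generators}\label{sec:pell}
Here $\sigma=2\ell-2$. Let $M$ be the algebra $\R[\partial_1,\partial_2]$ modulo terms of order greater than $\sigma$. It is dual to the space of polynomials $R$ on $\R^2$ of degree at most $\sigma$, through $\langle m,R\rangle=(mR)(0)$. Let $\widetilde G=\R^2\ltimes M$, where $v\in\R^2$ acts by multiplication by $e^{\partial_v}$. Let $\widetilde\Gamma=\Z^2\ltimes M_\Z$, where $M_\Z$ is dual to the polynomials with integer coefficients.

Let $\g$ be the subalgebra generated by $X_1=(e_1,\partial_2)$ and $X_2=(e_2,2\partial_1)$, and let $\Gamma=G\cap\widetilde\Gamma$. We have $[X_1,X_2]=\square:=2\partial_1^2-\partial_2^2$. So $\g$ has step $\sigma$, and $\g_\sigma$ consists of the homogeneous multiples of $\square$ of order $\sigma$. Put
\[
b=(\sqrt6,\sqrt3),\qquad\alpha=\exp(\sqrt6X_1+\sqrt3X_2)=\exp(b,\sqrt2\,\partial_b).
\]
This translation is ergodic and has algebraic coordinates. In $\widetilde G$ we have $\alpha=\rho^{-1}b\rho$, where $\rho$ is the constant $\sqrt2\in M$.

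\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) for $d=2$]
Let $N(v)=v_1^2-2v_2^2$. The equation $N(B)=1$ has infinitely many solutions $B_j\in\N^2$, and they approach the ray through $b$. After passing to a subsequence, there are integers $n_j\to\infty$ with $n_jb-B_j\to\epsilon\in\R^2$.

Put $R_i=c_i(N-k_i^2)^{\ell-1}$. The expression $N(v+kB_j)-k^2$ is affine in $k$, so \eqref{eq:ci} gives $\sum_iR_i(v+k_iB_j)=0$. Define $\phi_i(vm\widetilde\Gamma)=e^{2\pi\sqrt{-1}\langle m,R_i\rangle}$ for $v\in[0,1)^2$ and $m\in M$. An element $B\in\Z^2$ sends $vm\widetilde\Gamma$ to $v(e^{\partial_B}m)\widetilde\Gamma$. Therefore $\prod_i\phi_i((k_iB_j)\,y)=1$ for all $y\in\widetilde G/\widetilde\Gamma$.

For $x\in G/\Gamma$ let $f_i(x)=\phi_i((-k_i\epsilon)\rho x)$. If both coordinates of the image of $x$ in $\T^2$ are non-zero, then $f_i(\alpha^{k_in_j}x)=\phi_i((k_iB_j)\rho x)$ for all large $j$. Hence $a(n_j)\to1$. Finally, $m\in G_\sigma$ multiplies $f_i$ by $e^{2\pi\sqrt{-1}\,c_i\langle m,N^{\ell-1}\rangle}$. This character is non-trivial because $\square N^{\ell-1}=8(\ell-1)^2N^{\ell-2}\neq0$. So every $f_i$ is orthogonal to $L^2(Z_{\sigma-1})$.
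\end{proof}

Since $2\ell-3\geq\ell$ for $\ell\geq3$, this also proves the last assertion of Theorem~\ref{thm:special}.

\section{Passing to the graded Lie algebra}\label{sec:graded}
We now fix an ergodic nilsystem and an integer $\ell\geq2$. Let $\h=\bigoplus_kV_k$, with $V_k=\g_k/\g_{k+1}$, be the graded Lie algebra of $\g$, and write $\h_{\geq k}=\bigoplus_{i\geq k}V_i$. Let $V=V_1$, and let $A\in V$ be the image of $\log\alpha$. The only consequence of ergodicity that we use is that
\begin{equation}\label{eq:irr}
A\text{ lies in no proper rational subspace of }V.
\end{equation}

\begin{definition}
An \emph{approximating sequence} is a sequence $(h_n)$, indexed by an infinite subset of $\N$, that lies in a lattice of rational points of $\exp\h$ and for which $h_n\exp(-nA)$ is bounded. Given such a sequence, let $\m_1$ be the span of the spaces $\Ad_{h_n}V$, and let $\m_{m+1}=[\m_1,\m_m]$. For $0\leq j<k$, we denote by $C(j,k)$ the statement
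\[
V_k\subseteq\m_{k-j}+\h_{\geq k+1}.
\]
\end{definition}

Each $\m_m$ is a rational subspace of $\h_{\geq m}$, and $[\m_m,\m_{m'}]\subseteq\m_{m+m'}$.

\begin{proposition}\label{prop:graded}
Let $\kappa\geq2$ be an integer. Suppose that every approximating sequence satisfies $C(j,k)$ whenever
\begin{equation}\label{eq:range}
0\leq j\leq\ell,\qquad k>j,\qquad k>(j-1)\kappa.
\end{equation}
Then $Z_{(\ell-1)\kappa}$ controls every pattern of length $\ell$.
\end{proposition}

We need the following lemma, which is a very special case of the theorem of Mozes and Shah \cite{MS}.

\begin{lemma}\label{lem:MS}
Let $N/\Lambda$ be a nilmanifold, with $N$ connected and simply connected, and let $(H_n)$ be a sequence of connected rational subgroups. There are a connected rational subgroup $L$ and a subsequence along which $H_n\subseteq L$ and the Haar measures of $H_n\Lambda/\Lambda$ converge to that of $L\Lambda/\Lambda$.
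\end{lemma}
\begin{proof}
Take $L$ of minimal dimension among the connected rational subgroups that contain infinitely many $H_n$, and keep only those $n$. If convergence fails, then there are $\delta>0$ and a Lipschitz function $\phi$ whose two integrals differ by more than $2\delta$ for infinitely many $n$. Choose $g_n\in H_n$ with an equidistributed orbit in $H_n\Lambda/\Lambda$.

By Green and Tao \cite[Theorem 2.9]{GT}, there are a constant $C$ and a finite set of non-trivial characters $\chi\colon L\to\T$, vanishing on $L\cap\Lambda$, with the following property. If $g\in L$ and the average of $\phi(g^i\Lambda)$ over $1\leq i\leq I$ differs from the integral over $L\Lambda/\Lambda$ by more than $\delta$, then $\|\chi(g)\|\leq C/I$ for one of these $\chi$. Letting $I\to\infty$, we find one $\chi$ with $\chi(g_n)=0$ for infinitely many $n$. For those $n$, $\chi$ vanishes on $H_n$ by density. The identity component of $\ker\chi$ now contradicts the minimality of $L$.
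\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graded}]
We use the usual Hall--Petresco filtration of $\g[t]$. Put
\[
\PP_0=\sum_{j\geq1}t^j\g_j,\qquad\PP_m=\sum_{j\geq0}t^j\g_{j+m}\quad(m\geq1),
\]
so that $[\PP_m,\PP_{m'}]\subseteq\PP_{m+m'}$. Define $\pi_m\colon\PP_m\to\h$ by
\[
\pi_m\Bigl(\sum_jt^jX_j\Bigr)=\sum_j(X_j\bmod\g_{j+m+1}).
\]
These maps are rational, and $\pi_{m+m'}[P,P']=[\pi_mP,\pi_{m'}P']$. For $m\geq1$, the map $\pi_m$ has image $\h_{\geq m}$ and kernel $\PP_{m+1}$.

Choose a lattice of rational points in $\exp\PP_0$ whose elements take values in $\Gamma$ at $t=k_0,\dots,k_\ell$. Write $\exp(nt\log\alpha)=\epsilon_n\gamma_n$, with $\gamma_n$ in this lattice and $\epsilon_n$ bounded. Let $H_n$ be the conjugate of the diagonal of $G^{\ell+1}$ by $(\gamma_n(k_i))_i\in\Gamma^{\ell+1}$. Then $\lambda_n$ is the translate by $(\epsilon_n(k_i))_i$ of the Haar measure of $H_n\Gamma^{\ell+1}/\Gamma^{\ell+1}$.

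Let $\lambda$ be a limit point of $(\lambda_n)$. Pass to a subsequence along which $\lambda_n\to\lambda$, the $\epsilon_n$ converge, and Lemma~\ref{lem:MS} applies with a group $L=\exp\mathfrak l$. Then $\lambda$ is a translate of the Haar measure of $L\Gamma^{\ell+1}/\Gamma^{\ell+1}$. By Lemma~\ref{lem:inv} and the normality of $G_k$, it suffices to prove
\begin{equation}\label{eq:goal}
\g_k^{\ell+1}\subseteq\mathfrak l+\g_{k+1}^{\ell+1}\qquad\text{for all }k>(\ell-1)\kappa.
\end{equation}

Along our subsequence, $h_n=\exp\pi_0(\log\gamma_n)$ is an approximating sequence. Let $\LL\subseteq\PP_1$ be the subalgebra generated by the spaces $\Ad_{\gamma_n}\g$. Evaluation at $k_0,\dots,k_\ell$ maps $\LL$ into $\mathfrak l$. Since $\pi_1(\Ad_{\gamma_n}X)=\Ad_{h_n}\pi_1(X)$, we have $\m_m\subseteq\pi_m(\LL\cap\PP_m)$.

Fix $k>(\ell-1)\kappa$, and note that $k>\ell$. If $k-\ell\leq m\leq i\leq k$, then $(i-m-1)\kappa\leq(\ell-1)\kappa-(k-i)<i$, so $C(i-m,i)$ holds. Hence $\h_{\geq m}=\m_m+\h_{\geq k+1}$, and
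\[
\PP_m\subseteq\LL+\PP_{m+1}+\g_{k+1}[t]\qquad(k-\ell\leq m\leq k).
\]
As $\PP_{k+1}\subseteq\g_{k+1}[t]$, it follows that $\PP_{k-\ell}\subseteq\LL+\g_{k+1}[t]$. The space $\PP_{k-\ell}$ contains $t^j\g_k$ for $0\leq j\leq\ell$, so interpolation gives \eqref{eq:goal}.
\end{proof}

\section{The two-form attached to a counterexample}\label{sec:form}
In this section and the next we suppose that the hypothesis of Proposition~\ref{prop:graded} fails for some $\kappa$ and some approximating sequence $(h_n)$. We extend scalars to $\C$.

\subsection{Two varieties}
Let $B_n\in V$ be the image of $\log h_n$. These points lie in a rational lattice, and $B_n=nA+O(1)$. Passing to a subsequence only shrinks the spaces $\m_m$, and replacing $h_n$ by $h_{n_0}^{-1}h_n$ conjugates them. Neither operation affects the failure of $C(j,k)$. Choosing a subsequence with minimal Zariski closure, we may thus assume that the Zariski closure $Y\subseteq V$ of $\{B_n\}$ is irreducible, and that $h_{n_0}=1$ for some $n_0$. Then $V\subseteq\m_1$ and $0\in Y$. The variety $Y$ is defined over $\Q$, and by \eqref{eq:irr} it lies in no affine hyperplane.

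Let $W\subseteq V$ be the common zero set of the homogeneous rational polynomials that vanish at $A$. These polynomials generate a prime ideal over $\Q$, so the irreducible components of the cone $W$ are Galois conjugate. By \eqref{eq:irr}, $W$ spans $V$, and no component lies in a proper rational subspace. We call $A$ \emph{algebraic} if it is a multiple of a vector with algebraic coordinates. This is equivalent to $\dim W=1$.

\subsection{Reduction to a metabelian algebra}
For a differential form on $V$ with polynomial coefficients, $\partial_a$ denotes the derivative of the coefficients in the direction $a$, and $\iota_a$ denotes contraction with $a$. Its \emph{degree} is the degree of its coefficients.

\begin{proposition}\label{prop:form}
There is an integer $2\leq j\leq\ell$ for which the following holds, with $s=(j-1)\kappa+1$ and $m=s-j$. There is a closed rational two-form $\Omega$ on $V$ of degree exactly $s-2$, with top homogeneous part $\Omega_0$, such that:
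\begin{enumerate}
\item[(a)] $\iota_a\partial_a^{j-1}\Omega_0=0$ for all $a\in W$.
\item[(b)] All partial derivatives of $\Omega$ of order at most $m-2$ vanish on $Y$.
\item[(c)] If $j=2$, then $\iota_AD\Omega(B_n)=O(1/n)$ for every partial derivative $D$ of order $m-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $(j,s)$ in the range \eqref{eq:range} such that $C(j,s)$ fails and $s$ is minimal. Since $V\subseteq\m_1$, the statement $C(0,k)$ always holds, and $C(j,k)$ implies $C(j,k+1)$. Also $C(1,2)$ holds, because $\Ad_{h_n}X-X\equiv[B_n,X]$ modulo $\h_{\geq3}$ for $X\in V$, and the $B_n$ span $V$. Hence $j\geq2$ and $s=(j-1)\kappa+1$. Choose a rational functional $\xi$ on $\h$ that vanishes on $\m_m+\h_{\geq s+1}$ and on $V_k$ for $k<m$, but not on $V_s$.

\emph{Step 1: $\xi$ vanishes on $\h''=[\h_{\geq2},\h_{\geq2}]$.} Let $p,q\geq2$, and suppose that $k=p+q$ lies in $[m,s]$. We have $(k-m-1)\kappa<k$, so $k-m\leq\lceil k/\kappa\rceil$. We can therefore write $k-m=j_1+j_2$ with $0\leq j_1\leq\lceil p/\kappa\rceil$ and $0\leq j_2\leq\lceil q/\kappa\rceil$. The pairs $(j_1,p)$ and $(j_2,q)$ satisfy \eqref{eq:range}, so $C(j_1,p)$ and $C(j_2,q)$ hold by minimality. Taking brackets gives
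\[
[V_p,V_q]\subseteq\m_m+(\h''\cap\h_{\geq k+1}).
\]
The claim follows by downward induction on $k$.

\emph{Step 2: the form.} For $v,X,X'\in V$ put $\Omega(v)(X,X')=\xi(e^{\ad_v}[X,X'])$. The operators $\ad$ commute on $\h_{\geq2}/\h''$, so
\[
\partial_{v_1}\cdots\partial_{v_i}\Omega(v)(X,X')=\xi\bigl(\ad_{v_1}\cdots\ad_{v_i}e^{\ad_v}[X,X']\bigr).
\]
Thus $\Omega$ has degree exactly $s-2$, and it is closed by the Jacobi identity.

\emph{Step 3: proof of (b).} Let $m\geq2$. The element $\Ad_{h_n}[X,X']$ lies in $\m_2$, and it equals $e^{\ad_{B_n}}[X,X']$ modulo $\h''$. So the derivatives of order $m-2$ vanish at every $B_n$, and hence on $Y$. The derivatives of lower order vanish at $0\in Y$, by the choice of $\xi$. A polynomial whose gradient vanishes on the irreducible variety $Y$ is constant on $Y$. So (b) follows by downward induction on the order.

\emph{Step 4: proof of (a) and (c).} Let $v_1,\dots,v_{m-1}\in V$. The functional $\xi'=\xi\circ\ad_{v_1}\cdots\ad_{v_{m-1}}$ vanishes on $\m_1$ and on $\h_{\geq j+2}$. With the bounded elements $g_n=h_n\exp(-nA)$ we obtain, for $X\in V$,
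\[
0=\xi'(\Ad_{h_n}X)=\sum_{i=0}^j\frac{n^i}{i!}\,\xi'(\Ad_{g_n}\ad_A^iX).
\]
The term $i=j$ equals $n^j\xi'(\ad_A^jX)/j!$ and the others are $O(n^{j-1})$. So $\xi'(\ad_A^jX)=0$. This is (a) for $a=A$, and the general case follows from the definition of $W$. If $j=2$, the remaining terms give
\[
\xi'\bigl([A,X]+[B_n-nA,[A,X]]\bigr)=O(1/n).
\]
Since $\xi'(\ad_A^2X)=0$, this is (c).
\end{proof}

Define a one-form $\theta$, homogeneous of degree $s-1$, by $\theta(v)=\iota_v\Omega_0(v)$. Cartan's formula gives $\dd\theta=s\Omega_0$, so $\theta\neq0$. For $a\in W$ it also gives $\partial_a^j\Omega_0=\dd(\iota_a\partial_a^{j-1}\Omega_0)=0$. Consequently
\begin{equation}\label{eq:theta}
\partial_a^j\theta=\iota_v\partial_a^j\Omega_0+j\,\iota_a\partial_a^{j-1}\Omega_0=0\qquad(a\in W).
\end{equation}

\subsection{Algebraic directions}
\begin{lemma}\label{lem:schmidt}
Let $A$ be algebraic. There are no two affine functions $l_1,l_2$ on $V$ with algebraic coefficients whose linear parts are independent and vanish at $A$, and which satisfy $l_i(B_n)=O(1/n)$.
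\end{lemma}
\begin{proof}
Choose rational coordinates in which $B_n\in\Z^d$. Complete the two linear parts to a basis of $V^*$ by algebraic forms $l_3,\dots,l_d$, where $l_3,\dots,l_{d-1}$ vanish at $A$. The coordinate $x_0$ and the homogenizations of $l_1,\dots,l_d$ are $d+1$ independent linear forms. Their product at $x=(1,B_n)$ is $O(1/n)$, while $|x|\asymp n$. By the subspace theorem \cite[Chapter VI]{Sch}, the integer points at which such a product is at most $|x|^{-1/2}$ in absolute value lie in finitely many proper rational subspaces. So infinitely many $B_n$ lie in one rational affine hyperplane. Since $B_n/n\to A$, this contradicts \eqref{eq:irr}.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\psi$ be a non-zero closed rational two-form, homogeneous of degree one, with $\iota_a\psi(a)=0$ for $a\in W$. Then the linear map $v\mapsto\psi(v)$ has rank at least $3$, and for some $a\in W$ the map $v\mapsto\iota_a\psi(v)$ has rank at least $2$.
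\end{lemma}
\begin{proof}
The kernel $K$ of the first map is a proper rational subspace, so $W\setminus K$ is dense in $W$. Choose $a_1,a_2,a_3\in W\setminus K$ with $\psi(a_1)(a_3,a_2)\neq0$. Closedness says that the cyclic sum of this expression is zero. So, after possibly exchanging $a_2$ and $a_3$, we also have $\psi(a_2)(a_3,a_1)\neq0$. Since $\psi(a_i)(a_3,a_i)=0$, the forms $\iota_{a_3}\psi(a_1)$ and $\iota_{a_3}\psi(a_2)$ are independent. Moreover $\iota_{a_3}\psi(a_3)=0$ and $\psi(a_3)\neq0$, so $\psi(a_1),\psi(a_2),\psi(a_3)$ are independent.
\end{proof}

\begin{lemma}\label{lem:j2}
If $j=2$, then $A$ is not algebraic.
\end{lemma}
\begin{proof}
Suppose that $A$ is a multiple of an algebraic vector $A_0$. Choose a rational partial derivative $D$ of order $m-1=s-3$ with $\psi=D\Omega_0\neq0$. By (a), Lemma~\ref{lem:rank} applies to $\psi$. The cone $W$ consists of the multiples of the conjugates of $A_0$, so $v\mapsto\iota_{A_0}\psi(v)$ has rank at least $2$. By (c), two of the coefficients of $\iota_{A_0}D\Omega$ contradict Lemma~\ref{lem:schmidt}.
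\end{proof}

\section{Secant varieties}\label{sec:secant}
We keep the assumptions of Section~\ref{sec:form}, and suppose in addition that
\[
d=2r+1\geq3,\qquad\kappa=r+1.
\]
Then $\deg\Omega=(j-1)(r+1)-1$ and $m=(j-1)r$. In this section we determine the shape of $W$ and $Y$, and in the next we derive a contradiction. The word \emph{general} refers to a non-empty Zariski open set.

\subsection{Preliminaries}
\begin{lemma}\label{lem:const}
Let $Z$ be an irreducible closed cone in a complex vector space, and let $U$ be a subspace. If $T_aZ\subseteq U+\C a$ for general $a\in Z$, then $Z\subseteq U+\C a$ for general $a\in Z$.
\end{lemma}
\begin{proof}
We may assume $Z\not\subseteq U$. The map from $Z\setminus U$ to the projectivized quotient by $U$ has zero differential, so it is constant.
\end{proof}

\begin{lemma}\label{lem:siegel}
If $V\to V'$ is a rational linear surjection with $\dim V'\geq3$, then the image of $Y$ has dimension at least $2$.
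\end{lemma}
\begin{proof}
Otherwise the closure of the image is an irreducible affine curve over $\Q$ that contains infinitely many points of a rational lattice. Its points at infinity form a Galois-invariant set that contains the direction of the image of $A$. By \eqref{eq:irr} they span $V'$, so there are at least three of them. By Siegel's theorem \cite[Chapter 7]{Se}, a curve with three points at infinity has only finitely many such lattice points.
\end{proof}

Let $\widehat V=V\oplus\C$, and let $\widehat Y$ be the closure of the cone over $Y\times\{1\}$. It is irreducible, spans $\widehat V$, and has dimension at least $3$. It contains $(A,0)=\lim(B_n,1)/n$, and hence contains $W\times\{0\}$. Its projectivization is the closure $\overline Y\subseteq\mathbb P^d$ of $Y$.

Let $\Sigma_k$ be the closure of the $k$-fold sum $\widehat Y+\dots+\widehat Y$. By generic smoothness, $\dim\Sigma_k=\dim(T_{y_1}\widehat Y+\dots+T_{y_k}\widehat Y)$ for general $y_i$ (Terracini's lemma). By Lemma~\ref{lem:const}, either $\Sigma_{k+1}=\widehat V$ or $\dim\Sigma_{k+1}\geq\dim\Sigma_k+2$ (Palatini's lemma). Therefore
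\begin{equation}\label{eq:pal}
\dim\Sigma_k\geq2k+1\qquad(1\leq k\leq r),
\end{equation}
and equality for one $k$ forces equality for all smaller $k$. We also use the following classical result.

\begin{theorem}[Severi \cite{Sev}; see {\cite[Chapter 3]{Ru}}]\label{thm:severi}
An irreducible surface that spans $\mathbb P^d$, $d\geq5$, and whose secant variety has dimension $4$, is a cone over a curve or is the Veronese surface in $\mathbb P^5$.
\end{theorem}

Let $\widehat\Omega$ be the homogenization of $\Omega$ of degree $s-2$, viewed as a polynomial map $\widehat V\to\Lambda^2V^*$. A homogeneous polynomial $P$ has multiplicity at least $e$ at $y$ if and only if $\partial_y^{\deg P-e+1}P=0$. So (b) says that
\begin{equation}\label{eq:hat}
\partial_y^j\widehat\Omega=0\qquad(y\in\widehat Y).
\end{equation}

\subsection{Removing a common factor}
\begin{lemma}\label{lem:factor}
Let $j\geq3$. Then $\Sigma_r$ is a hypersurface, defined by an irreducible rational form $F$ of degree $r+1$ with $\partial_y^2F=0$ for $y\in\widehat Y$. Moreover $\widehat\Omega=F^{j-2}\widehat\Omega'$ with $\deg\widehat\Omega'=r$. If $F_0$ and $\Omega_0'$ denote the restrictions to $V$, then $\vartheta(v)=\iota_v\Omega_0'(v)$ satisfies $\partial_a^2\vartheta=0$ for $a\in W$.
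\end{lemma}
\begin{proof}
For a non-zero homogeneous polynomial map $P$ on $\widehat V$, let $e(P)$ be the degree in $t$ of $P(v+ty)$ for general $v\in\widehat V$ and $y\in\widehat Y$. For a rational homogeneous $P$ on $V$, define $e_0(P)$ in the same way with $A$ in place of $y$. Both quantities are additive on products, and both are positive unless $P$ is constant.

If $y=y_1+\dots+y_r$ with $y_i\in\widehat Y$, then $\partial_y^{re(P)+1}P=0$. Hence
\begin{equation}\label{eq:mult}
P\text{ has multiplicity at least }\deg P-r\,e(P)\text{ along }\Sigma_r.
\end{equation}
By \eqref{eq:hat}, $\widehat\Omega$ has multiplicity at least $j-2\geq1$ along $\Sigma_r$. Together with \eqref{eq:pal}, this shows that $\Sigma_r$ is a hypersurface $\{F=0\}$ and that $\widehat\Omega=F^{j-2}\widehat\Omega'$. Thus $\theta=F_0^{j-2}\vartheta$. Since $e_0(\theta)\leq j-1$ by \eqref{eq:theta}, we get $e_0(F_0)=e_0(\vartheta)=1$.

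Suppose that $\widehat\Omega'$ is constant. Then $\deg F>r+1\geq2$, and closedness of $\Omega_0$ gives $\dd F_0\wedge\Omega_0'=0$. The covectors whose wedge product with a given non-zero two-form vanishes form a space of dimension at most two. So $F_0$ factors through a two-dimensional quotient of $V$. This quotient is spanned by the images of two points of $W$, and $F_0$ has degree at most one in each of these directions. Hence $\deg F_0\leq2$, a contradiction.

So $e(\widehat\Omega')\geq1$, and $e(\widehat\Omega)\leq j-1$ forces $e(F)=1$. As $F$ has multiplicity one along $\Sigma_r$, \eqref{eq:mult} gives $\deg F\leq r+1$. If $\deg F\leq r$, the polarization of $F$ would vanish on $\widehat Y\times\dots\times\widehat Y$, and hence identically. So $\deg F=r+1$.
\end{proof}

If $j=2$, we put $\Omega_0'=\Omega_0$ and $\vartheta=\theta$. In all cases $\vartheta$ is a non-zero rational one-form, homogeneous of degree $r+1$, with
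\begin{equation}\label{eq:vartheta}
\iota_v\vartheta(v)=0\quad(v\in V),\qquad\partial_a^2\vartheta=0\quad(a\in W).
\end{equation}

\begin{lemma}\label{lem:transc}
We have $r\geq2$, and $A$ is not algebraic.
\end{lemma}
\begin{proof}
Suppose that $r=1$. Then $\Omega_0'(v)=\det(Mv,\cdot,\cdot)$ and $\vartheta(v)=\det(Mv,v,\cdot)$ for a rational $3\times3$ matrix $M$, which is not scalar since $\vartheta\neq0$. By \eqref{eq:vartheta}, $A$ is an eigenvector of $M$. If $P$ is the minimal polynomial of its eigenvalue, then $P(M)=0$ by \eqref{eq:irr}. So $\deg P$ divides $3$, and therefore equals $3$. Thus $M$ has three distinct conjugate eigenvalues $\nu_1,\nu_2,\nu_3$, the cone $W$ is the union of the eigenlines, and $A$ is algebraic. By Lemma~\ref{lem:j2}, $j\geq3$.

In a basis of eigenvectors, $F_0=b_1x_2x_3+b_2x_1x_3+b_3x_1x_2$. All $b_i$ are non-zero, because $F_0$ is rational and the Galois group permutes the eigenlines transitively. Closedness of $F_0^{j-2}\Omega_0'$ reads $(j-2)\partial_{Mv}F_0+\operatorname{tr}(M)F_0=0$. This gives $\nu_2+\nu_3=\nu_1+\nu_3=\nu_1+\nu_2$, a contradiction.

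Now suppose that $r\geq2$ and that $A$ is algebraic. Again $j\geq3$. Let $Q$ be a rational partial derivative of order $r-1$ of the polynomial $F(\cdot,1)$ on $V$. Since $F$ has multiplicity $r$ along $\widehat Y$, we have $Q(B_n)=0$ and $\partial_A^2Q=0$. Therefore
\[
n\,\partial_AQ(B_n)=-Q(B_n-nA)=O(1).
\]
The linear parts of the affine functions $\partial_AQ$ vanish at $A$. They are the derivatives of order $r-1$ of the non-zero form $\partial_AF_0$ of degree $r$. By Lemma~\ref{lem:schmidt} they span only a line, so $\partial_AF_0=l^r$ for a linear form $l$. Choose $a\in W$ with $l(a)\neq0$. Then $\partial_a^2F_0\neq0$, which contradicts Lemma~\ref{lem:factor}.
\end{proof}

\subsection{The shape of $W$}
\begin{lemma}\label{lem:W}
The cone $W$ is reducible. If $r=2$, then its components are two-dimensional linear subspaces, and $\partial_u\vartheta=0$ for some $u\neq0$.
\end{lemma}
\begin{proof}
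Polarize $\vartheta$ to a multilinear form $\vartheta(v_1;v_2,\dots,v_{r+2})$, symmetric in the last $r+1$ arguments. Let $\vartheta_i$ be its value when $v_i$ is put in the first place and the other vectors in the remaining places. By \eqref{eq:vartheta}, $\sum_i\vartheta_i=0$, and the form vanishes when two of the symmetric arguments equal the same $a\in W$. Combining these facts, it also vanishes when $v_1=v_2\in W$. Differentiating along a component of $W$, we see that $\vartheta(\cdot\,;a,v,\dots)=0$ when $v$ is tangent to that component at $a$.

Choose components $W_1,\dots,W_{r+2}$, not necessarily distinct, on whose product the form is not identically zero. Let $a_i\in W_i$ be general and put $T_i=T_{a_i}W_i$. Then $a_i\in T_i$, and $\dim T_i\geq2$ by Lemma~\ref{lem:transc}. At $(a_1,\dots,a_{r+2})$ at least two of the $\vartheta_i$ are non-zero, say $\vartheta_1$ and $\vartheta_2$. For $i\in\{1,2\}$ and $k\neq i$, let $\phi_{ik}$ be the linear form obtained from $\vartheta_i$ by leaving the place of $a_k$ free. Then
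\[
\phi_{ik}(a_k)\neq0,\qquad\phi_{ik}(a_i)=0,\qquad\phi_{ik}(T_l)=0\quad(l\neq i,k).
\]
The independent forms $\phi_{12}$ and $\phi_{21}$ vanish on $T_3+\dots+T_{r+2}$. So this sum of $r$ spaces has dimension at most $2r-1$. Hence, for some $k\geq4$, adding $T_k$ to $U=T_3+\dots+T_{k-1}$ raises the dimension by at most one. The form $\phi_{1k}$ shows that $a_k\notin U$, so $T_k\subseteq U+\C a_k$. By Lemma~\ref{lem:const}, $W_k\subseteq U+\C a_k\neq V$. Since $W$ spans $V$, it is reducible.

Let $r=2$, so that $d=5$. We have $\dim(T_3+T_4)\leq3$, $a_3\notin T_4$ and $a_4\notin T_3$. So $T_3$ and $T_4$ are two-dimensional, they meet in a line $\C u$, and $a_1,a_2,a_3,a_4,u$ is a basis of $V$. Moreover $T_2\subseteq\ker\phi_{13}\cap\ker\phi_{14}=\operatorname{span}(a_1,a_2,u)$. Thus $T_2$ contains a non-zero vector $\beta a_1+\beta'u$.

If $a_1\in T_2$ for general choices, then $W_1=T_2$ is linear. Otherwise $\C u=(T_2+\C a_1)\cap T_4$ does not depend on $a_3$, and Lemma~\ref{lem:const} shows that $W_3=\C u+\C a_3$ is linear. The components are conjugate, so in both cases all of them are linear. In particular $u\in T_3=W_3\subseteq W$.

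Fix $X\in V$ and let $c=\vartheta(X;\cdot,\cdot,\cdot)$. We know that $c(u,u,\cdot)$, $c(u,a_3,\cdot)$, $c(u,a_4,\cdot)$ and all $c(a_i,a_i,\cdot)$ vanish. Evaluating $c(a_2,\beta a_1+\beta'u,\cdot)=0$ at $a_1$ and at $u$ gives $\beta'c(u,a_1,a_2)=\beta c(u,a_1,a_2)=0$. Hence $c(u,\cdot,\cdot)=0$, that is, $\partial_u\vartheta=0$.
\end{proof}

\subsection{The shape of $Y$}
\begin{lemma}\label{lem:Y}
The variety $\overline Y$ is a cone over a curve.
\end{lemma}
\begin{proof}
Suppose first that $j\geq3$. Then equality holds in \eqref{eq:pal} for $k=r\geq2$, so $\overline Y$ is a surface whose secant variety has dimension $4$. The Veronese surface contains no lines, whereas for $r=2$ the components of $W$ give lines in $\overline Y$. So Theorem~\ref{thm:severi} proves the claim.

Now let $j=2$, so that $\deg\Omega=m=r\geq2$. As $(0,1)\in\widehat Y$, \eqref{eq:hat} shows that $\Omega-\Omega_0$ is homogeneous of degree $r-1$. If $D$ is a partial derivative of order $r-2$, then $\iota_A\partial_AD\Omega$ is constant by (a), and this constant is zero by (c). Hence $\iota_a\partial_a\Omega=0$ for $a=A$, and so for all $a\in W$.

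Rational points are dense in $\widehat Y$. Choose general rational $y_1,\dots,y_{r-1}\in\widehat Y$, and consider the linear map
\[
\Phi=\partial_{y_1}\cdots\partial_{y_{r-1}}\widehat\Omega\colon\widehat V\to\Lambda^2V^*.
\]
Differentiating \eqref{eq:hat} along $\widehat Y$ shows that $\Phi$ vanishes on each $T_{y_i}\widehat Y$. The restriction $\psi$ of $\Phi$ to $V$ is non-zero, because $\Omega_0\neq0$ and $\widehat Y$ spans $\widehat V$. It is a combination of derivatives of the two homogeneous parts of $\Omega$, so it is closed and satisfies $\iota_a\psi(a)=0$ for $a\in W$. By Lemma~\ref{lem:rank},
\[
\dim\Sigma_{r-1}\leq\dim\ker\Phi\leq2r-1.
\]
Thus equality holds in \eqref{eq:pal} for all $k\leq r-1$, and $\overline Y$ is a surface. If $r\geq3$, then $\dim\Sigma_2=5$ and $d\geq7$, and Theorem~\ref{thm:severi} proves the claim.

If $r=2$, the same inequalities give $\ker\Phi=T_{y_1}\widehat Y$. By Lemma~\ref{lem:W} and $\dd\theta=s\Omega_0$, there is $u\neq0$ with $\partial_u\Omega_0=0$. We may take $u$ rational, since $\Omega_0$ is rational. Then $\partial_u\Omega$ is a constant rational two-form, and by (c) its kernel contains $A$. So $\partial_u\Omega=0$ by \eqref{eq:irr}. Hence $(u,0)\in\ker\Phi=T_{y_1}\widehat Y$ for a dense set of $y_1$. It follows that $\widehat Y$ is invariant under translation by $\C(u,0)$, so $\overline Y$ is a cone.
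\end{proof}

\section{Completing the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $d=2r+1$. If the hypothesis of Proposition~\ref{prop:graded} holds with $\kappa=r+1$, we are done. Otherwise Section~\ref{sec:secant} applies, and $\overline Y$ is a cone over a curve. It is not a plane, so its vertex is unique and therefore rational.

If the vertex is a direction $u$ at infinity, then the image of $Y$ in $V/\C u$ is a curve. Since $d-1\geq3$ by Lemma~\ref{lem:transc}, this contradicts Lemma~\ref{lem:siegel}. If the vertex is a point $B\in V$, then $Y-B$ is an irreducible two-dimensional cone defined over $\Q$. It contains $A=\lim(B_n-B)/n$, and hence contains $W$. As $\dim W\geq2$ by Lemma~\ref{lem:transc}, we get $W=Y-B$. This contradicts the reducibility of $W$ in Lemma~\ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
It suffices to verify the hypothesis of Proposition~\ref{prop:graded} with $\kappa=2$. Suppose that it fails, so that Section~\ref{sec:form} applies. In case (i) we have $W=V$. The form $\theta$ is non-zero and homogeneous of degree $2j-2\geq j$, so $\partial_a^j\theta\neq0$ for some $a\in V$. This contradicts \eqref{eq:theta}. In case (ii) we have $j=\ell=2$, which contradicts Lemma~\ref{lem:j2}. The last assertion was proved in Section~\ref{sec:pell}.
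\end{proof}

\begin{remark}[Disconnected groups]\label{rem:disc}
The upper bounds use only \eqref{eq:irr}, provided $Z_s$ is read as $G/G_{s+1}\Gamma$. They therefore extend to ergodic nilsystems on a connected nilmanifold $G/\Gamma$ with $G$ disconnected. Take the standard presentation, in which $G=\langle G^0,\alpha\rangle$ and $G^0$ is simply connected. Write $\alpha=g\gamma$ with $g\in G^0$ and $\gamma\in\Gamma$. Let $G'=G^0\rtimes\R$, where $t\in\R$ acts through $\exp(t\log\Ad_\gamma)$, and let $\Gamma'=(\Gamma\cap G^0)\rtimes\Z$ and $\alpha'=(g,1)$. The map $(t,x)\mapsto(\alpha')^tx$ identifies $[0,1)\times G/\Gamma$ with $G'/\Gamma'$, and $\alpha'$ acts by $\alpha$ on the second coordinate. We have $G'_k=G_k$ for $k\geq2$. The coordinates of $\alpha'$ are $(\alpha_1,\dots,\alpha_d,1)$, where $(\alpha_1,\dots,\alpha_d)$ is the rotation on the Kronecker factor, so \eqref{eq:irr} holds. Thus Theorem~\ref{thm:main}(i) holds with $d+1$ in place of $d$, Theorem~\ref{thm:special}(i) holds when the $\alpha_i$ are algebraically independent, and Theorem~\ref{thm:special}(ii) holds as stated.
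\end{remark}

\end{document}
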